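# The truncated moment theorem for commutative algebras: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Curto, Ghasemi, Infusino and Kuhlmann gives a representing measure for a functional on a subspace $B$ of a commutative algebra, provided the functional extends positively to one element $p$ dominating $B$. We show that the theorem is false as printed, and correct it by replacing $b=O(p)$ with $b=o(p)$. We prove the corrected theorem, together with the compact case, by one application each of the theorems of Tychonoff, Hahn–Banach and Riesz. When $1\in B$, the correction is necessary as well as sufficient. We also give a direct proof of the authors' criterion for seminormed algebras.

## 1. Introduction

Let $A$ be a unital commutative $\mathbb R$-algebra. Its character space $\mathcal X(A)$ is the set of unital homomorphisms $x:A\to\mathbb R$. It is a closed subset of $\mathbb R^A$ with the product topology. We write $a(x)$ for $x(a)$, so each $a\in A$ is a continuous function on $\mathcal X(A)$.

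Let $K\subseteq\mathcal X(A)$ be closed, and let $L$ be a linear functional on a subspace $B\subseteq A$. We call $L$ *$K$-positive* if $L(b)\ge0$ whenever $b\ge0$ on $K$. A *$K$-representing measure* for $L$ is a positive Radon measure $\nu$ on $K$ with $L(b)=\int b\,d\nu$ for all $b\in B$. Put $B_p=B+\mathbb Rp$.

The main theorem of Curto, Ghasemi, Infusino and Kuhlmann [CGIK, Theorem 2.8] has the following hypotheses and conclusion.

> **(H)** $K$ is closed and non-compact; $p\in A\setminus B$; $p\ge1$ on $K$; $B_p$ contains $1$ and generates $A$; and $b/p$ is bounded on $K$ for each $b\in B$.
>
> **(C)** Every linear functional on $B$ with a $K$-positive extension to $B_p$ has a $K$-representing measure.

### The printed statement is false

**Counterexample.** Take
$$A=\mathbb R[X],\qquad K=\mathbb R,\qquad B=\operatorname{span}\{1,X,X^2,X^4\},\qquad p=X^4+X^3+2 .$$
We have $p\ge1$, since $x^4+x^3$ is at least $0$ for $|x|\ge1$ and at least $-1$ for $|x|\le1$. Also $p\notin B$, and $B_p$ consists of all polynomials of degree at most $4$. So (H) holds.

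For $c=c_0+c_1X+\dots+c_4X^4$, put $\bar L(c)=c_0+c_4$. If $c\ge0$ on $\mathbb R$, then $c_0,c_4\ge0$, so $\bar L$ is $K$-positive. Its restriction $L$ to $B$ satisfies
$$L(1)=1,\qquad L(X^2)=0,\qquad L(X^4)=1 .$$
By the second equation, a representing measure would be concentrated at $0$. This contradicts the third equation, so (C) fails. ∎

Up to translation, $\bar L$ is the functional of [CF, Example 2.1]. The authors of [CGIK] exclude it by requiring $p\notin B$, but moving $X^3$ from $B$ into $p$ defeats that requirement.

The gap in their proof is as follows. They extend $b/p$ to a compactification of $K$ and treat the extension as the product of $b$ and $1/p$. At the added points $1/p$ vanishes, but $b$ may be infinite and $b/p$ need not vanish.

### The corrected statement

Write $c=o(p)$ if for every $\varepsilon>0$ there is an $r$ such that $|c|\le\varepsilon p$ on $\{x\in K:p(x)>r\}$.

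**Theorem 1.** *Let $K\subseteq\mathcal X(A)$ be closed, $B\subseteq A$ a subspace, and $p\in A$. Suppose that $p\ge1$ on $K$ and that $b/p$ is bounded on $K$ for each $b\in B$. Suppose also that $B_p$ generates $A$, or that $K$ is compact. Then for every $K$-positive linear functional $\bar L$ on $B_p$ there is a finite positive Radon measure $\nu$ on $K$ such that*
$$\bar L(c)=\int_K c\,d\nu\qquad\text{for all } c\in B_p \text{ with } c=o(p).$$

There is no restriction on the dimension of $B$ or on the number of generators of $A$. The theorem covers both cases treated in [CGIK].

* **Non-compact case.** If (H) holds and $b=o(p)$ for all $b\in B$, then (C) holds.
* **Compact case** ([CGIK, Theorem 2.7], exactly as printed). If $K$ is compact and some $q\in B$ is strictly positive on $K$, then every $K$-positive functional on $B$ has a $K$-representing measure. To see this, let $p$ be a large multiple of $q$. Then $B_p=B$, and every element is $o(p)$ because $p$ is bounded.

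### Earlier results and proofs

The polynomial case is the truncated Riesz–Haviland theorem of Curto and Fialkow [CF, Theorem 2.2]. Blekherman and Fialkow [BF, §3] extended it to finite-dimensional function spaces. For compact $K$, a proof by positive extension and Riesz's theorem is classical [S, §1.1], and I claim no real gain in that case.

For non-compact $K$ and arbitrary $B$, I know of three methods.

1. **Compactification** [CGIK]. One embeds $K$ in the Gelfand spectrum of the algebra generated by the quotients $c/p$, applies the compact case, and then removes the boundary. There the compact case is derived from Choquet's extension lemma and a criterion for seminormed algebras. That criterion rests on [GKM], and so on Jacobi's representation theorem and Marshall's version of Haviland's theorem.

2. **Adapted spaces.** This is Choquet's method [C, §34]; see [S, Theorem 1.6], and [G, §3.2] for truncated problems. One proves a positive extension lemma, extends the functional to a lattice of unbounded functions, and applies Riesz's theorem on $C_c(K)$. It remains to show that the measure represents the original functional. One cut-off argument gives integrability and $\int f\,d\nu\le L(f)$ for $f\ge0$. A second cut-off argument and a passage to the limit give the reverse inequality.

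3. **Regularity moduli.** This method is due to Kuna, Lebowitz and Speer [KLS] and to Lachièze-Rey and Molchanov [LM, §2.2]. One extends the functional to a lattice by Kantorovich's theorem, proves continuity along monotone sequences by a Dini-type argument, and applies Daniell's theorem.

Methods 2 and 3 already use growth conditions of type $o(p)$. After the compactness observation in Step 1 below, method 2 can be adapted to prove Theorem 1. It is the simplest earlier route that I know.

### What is new

The proof in §2 divides by $p$, as [CGIK] does, but then works in $C_0(K)$ with the explicit sublinear bound $\bar L(p)\sup f$. The functions to be integrated then already lie in the space on which Riesz's theorem is applied, so the proof ends as soon as the measure appears. It needs no compactification, extension lemma, cut-off function or passage to the limit.

The tools are classical, as is the duality theory of weighted spaces of continuous functions [Su]. The contributions of this note are this short proof, the counterexample, and the optimality of the correction (§3). To my knowledge the error has not been pointed out before.

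## 2. Proof of Theorem 1

Besides Tychonoff's theorem, we use two textbook results [F].

* **Hahn–Banach.** Let $N$ be a sublinear functional on a real vector space. A linear functional on a subspace that is at most $N$ there has a linear extension that is at most $N$ everywhere.
* **Riesz.** Let $K$ be locally compact Hausdorff, and let $C_0(K)$ be the space of continuous real functions vanishing at infinity. Every bounded positive linear functional on $C_0(K)$ is integration against a finite positive Radon measure.

If $K=\emptyset$, then $\bar L=0$ and we take $\nu=0$. So assume $K\ne\emptyset$.

**Step 1: the sets $K_r=\{x\in K:p(x)\le r\}$ are compact.** This is clear if $K$ is compact. Otherwise, the elements of $A$ that are bounded on $K_r$ form a unital subalgebra containing $B_p$, which must be all of $A$. Thus $K_r$ is a closed subset of $\mathbb R^A$ on which every coordinate is bounded, and Tychonoff's theorem applies.

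Consequently $K$ is locally compact, and $c/p\in C_0(K)$ whenever $c=o(p)$.

**Step 2: extension.** Since $\bar L(p)\ge0$, the functional $N(f)=\bar L(p)\sup_K f$ is sublinear on $C_0(K)$. Let $c\in B_p$ with $c/p\in C_0(K)$. On $K$ we have $c\le\sup_K(c/p)\cdot p$, so positivity gives
$$\bar L(c)\le N(c/p).$$
Applied to $\pm c$, this shows that $\bar L(c)=0$ if $c/p=0$ on $K$. So $c/p\mapsto\bar L(c)$ is a well-defined linear functional on a subspace of $C_0(K)$. By Hahn–Banach it extends to a linear functional $\Lambda\le N$ on $C_0(K)$.

**Step 3: representation.** The inequality $\Lambda\le N$ shows that $\Lambda$ is bounded and that $\Lambda(f)\le0$ for $f\le0$. By Riesz's theorem, $\Lambda$ is integration against a finite positive Radon measure $\mu$. Put $d\nu=d\mu/p$. This is a finite Radon measure because $0<1/p\le1$. For every $c$ as in Step 2,
$$\bar L(c)=\Lambda(c/p)=\int_K\frac cp\,d\mu=\int_K c\,d\nu .\qquad∎$$

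This completes the proof. It depends on nothing in the remaining sections.

## 3. The correction is optimal

If $1\in B$, Theorem 1 covers every choice of $(A,K,B,p)$ for which the printed theorem is true. If $1\notin B$, every functional that has a representing measure is covered by the same proof with a larger weight.

**Proposition 2.** *Assume* (H).

1. *If $1\in B$, then* (C) *holds if and only if $b=o(p)$ for all $b\in B$.*
2. *If $1\notin B$, a $K$-positive functional $L$ on $B$ has a $K$-representing measure if and only if it extends positively to the function space $B|_K+\mathbb Rw$ for some continuous $w:K\to[1,\infty)$ with $p/w\in C_0(K)$.*

*Proof.* (1) Sufficiency is Theorem 1. Conversely, suppose $b_0\in B$ is not $o(p)$. Then there are $\varepsilon>0$ and points $x_n\in K$ with $p(x_n)>n$ and $|b_0(x_n)|>\varepsilon p(x_n)$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and put
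$$\bar L(c)=\lim_{\mathcal U}\frac{c(x_n)}{p(x_n)}\qquad(c\in B_p).$$
The limits exist because the quotients are bounded. The functional $\bar L$ is linear and $K$-positive, with $\bar L(1)=0$ and $\bar L(b_0)\ne0$. A measure representing $\bar L|_B$ would have total mass zero and yet give $b_0$ a nonzero integral. So (C) fails.

(2) Suppose $w$ exists. Then $b/w=(b/p)(p/w)\in C_0(K)$ for all $b\in B$. Steps 2 and 3 do not use the multiplication of $A$, so they apply with $w$ in place of $p$ and give a representing measure.

Conversely, let $\nu$ represent $L$. Since $1\in B_p\setminus B$, we can write $p=b_1+t$ with $b_1\in B$ and $t\in\mathbb R$. The integrable function $b_1$ exceeds $1$ outside the compact set $K_{t+1}$. Hence $\nu$ is finite and $p$ is integrable.

We now use de la Vallée Poussin's construction. Choose $r_k\uparrow\infty$ with $\int(p-r_k)_+\,d\nu\le2^{-k}$, and put
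$$w=p+\sum_{k\ge1}(p-r_k)_+ .$$
The sum is locally finite, so $w$ is continuous, and $w$ is integrable by the choice of the $r_k$. Where $p\ge2r_k$ we have $w\ge kp/2$, so $p/w\in C_0(K)$ by Step 1. Integration against $\nu$ is the required extension. ∎

The corrected hypothesis also asks for nothing extra in the three proofs in [CGIK] that invoke Theorem 2.8.

* **Polynomials** (Corollary 5.5). For polynomials of degree at most $2d$ or $2d+1$, take $p=(1+\sum X_i^2)^{d+1}$.
* **Rational functions** (Theorem 4.5). The proof there already asserts and uses that $b/p\in C_0(K)$.
* **Cylinders** (Theorem 2.15). Here $K=Z\times\mathbb R^n$ with $Z$ compact, $B$ consists of the polynomials in $(X,Y)$ of degree at most $2d-1$ in $Y$, and the weight $p$ has degree $2d$ in $Y$. Assume (H). For $z\in Z$ and $|u|=1$, the positive polynomial $t\mapsto p(z,tu)$ has degree at least $2d-1$, hence exactly $2d$. Its leading coefficient is therefore positive on the compact set $Z\times S^{n-1}$. So there is a $\delta>0$ with $p(z,y)\ge\delta|y|^{2d}$ for large $|y|$, and every $b\in B$ is $o(p)$.

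## 4. The criterion for seminormed algebras

The remaining general existence theorem of [CGIK] is its Theorem 2.2, on which the original proof was built. We did not need it above. For completeness we prove it as printed, without Jacobi's or Haviland's theorem. The extreme-point argument is classical (see [BLP] and [BSS]), and the use of $2d$-th roots follows [GKM].

Let $\rho$ be a submultiplicative seminorm on $A$, and let $d\ge1$. Let $S\subseteq A$ be a convex cone with $1\in S$ and $a^{2d}S\subseteq S$ for all $a\in A$. Put
$$\|a\|_S=\inf_{s\in S}\rho(a+s),\qquad K=\{x\in\mathcal X(A): |x|\le\rho \text{ on } A,\ x\ge0\text{ on }S\}.$$
The functional $\|\cdot\|_S$ is sublinear because $S$ is a convex cone. The set $K$ is compact by Tychonoff's theorem.

**Theorem 3** ([CGIK, Theorem 2.2]). *A linear functional $L$ on a subspace $B\subseteq A$ has a $K$-representing measure if and only if there is a $D>0$ with $L(b)\le D\|b\|_S$ for all $b\in B$.*

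*Proof.* For $f\in C(K)$ let $M(f)=\max_K f_+$, with $M=0$ if $K$ is empty. It suffices to prove
$$M(a)\le\|a\|_S\le\rho(1)M(a)\qquad(a\in A).\tag{$*$}$$
Indeed, if $\nu$ represents $L$, then $L(b)\le\nu(K)M(b)\le\nu(K)\|b\|_S$. Conversely, if $L\le D\|\cdot\|_S$ on $B$, then $L\le D\rho(1)M$ on $B$. Hahn–Banach and Riesz then give the measure exactly as in Steps 2 and 3, with $p=1$ and $N=D\rho(1)M$.

The first inequality in $(*)$ holds because $x(a)\le x(a+s)\le\rho(a+s)$ for $x\in K$ and $s\in S$. For the second, let $P$ be the cone of $\rho$-continuous linear functionals on $A$ that are nonnegative on $S$.

*The cone $P$ has a compact base.* Let $\varphi\in P$ and $\rho(u)<1$. Let $r_n\in A$ be the partial sums of the binomial series for $(1+u)^{1/(2d)}$. The series is absolutely summable with respect to $\rho$, so taking Cauchy products gives $\rho(r_n^{2d}-(1+u))\to0$. Hence for $s\in S$,
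$$\varphi((1+u)s)=\lim_n\varphi(r_n^{2d}s)\ge0 .$$
Thus $\varphi_u(a):=\varphi((1+u)a)$ defines an element of $P$. Taking $s=1$ and using both $u$ and $-u$ gives $|\varphi(u)|\le\varphi(1)$. By scaling, $|\varphi|\le\varphi(1)\rho$ on $A$. So $P_1=\{\varphi\in P:\varphi(1)=1\}$ is a compact convex subset of $\mathbb R^A$, and every nonzero element of $P$ is a positive multiple of an element of $P_1$.

*Extreme points of $P_1$ lie in $K$.* Let $\varphi$ be extreme and $\rho(u)<1$. Then $1\pm\varphi(u)>0$, and
$$\varphi=\frac{1+\varphi(u)}2\cdot\frac{\varphi_u}{1+\varphi(u)}+\frac{1-\varphi(u)}2\cdot\frac{\varphi_{-u}}{1-\varphi(u)}$$
is a convex combination of elements of $P_1$. Hence $\varphi_u=(1+\varphi(u))\varphi$, that is, $\varphi(ua)=\varphi(u)\varphi(a)$ for all $a$. By scaling this holds for all $u$, so $\varphi\in K$.

*Conclusion.* By the Krein–Milman theorem, $P_1$ is the closed convex hull of its extreme points. Therefore $\varphi(a)\le\varphi(1)M(a)$ for all $\varphi\in P$ and $a\in A$.

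Given $a$, Hahn–Banach provides a linear $\varphi\le\|\cdot\|_S$ with $\varphi(a)=\|a\|_S$. Then $\varphi\le\rho$, and $\varphi(-s)\le\|{-s}\|_S=0$ for $s\in S$. So $\varphi\in P$, and
$$\|a\|_S=\varphi(a)\le\varphi(1)M(a)\le\rho(1)M(a).\qquad∎$$
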